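\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prob}[thm]{Problem}
\newtheorem{const}[thm]{Construction}

\newcommand{\area}{\textup{\textsf{Area}}}
\newcommand{\dist}{\textup{\textsf{d}}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\X}{\breve X}
\newcommand{\Y}{\breve Y}

\begin{document}

\title{Diagrammatic reducibility and groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raising every relator of a finite diagrammatically reducible presentation to a proper power produces a word-hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex. Gaster and Wise proved the first conclusion for bicollapsible presentations and the second for $3$-collapsing ones. We also show that their natural walls give a proper action in the bicollapsible case, and that asphericity of the original presentation does not suffice for hyperbolicity.
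\end{abstract}

\maketitle

\section{Introduction}
Replacing a relator by a proper power tends to improve a group.
The model case is $\langle a_1,\ldots,a_k\mid w^n\rangle$ with $n\geq 2$.
This group is word-hyperbolic by Newman's spelling theorem \cite{Newman}. It acts properly and cocompactly on a CAT(0) cube complex, by Lauer--Wise \cite{LauerWise} when $n\geq4$ and by Wise \cite{Wise} in general.
With several relators some hypothesis is needed, as the Euclidean triangle group $\langle a,b\mid a^3,b^3,(ab)^3\rangle$ shows.

Gaster and Wise \cite{GW} found suitable hypotheses by counting collapses.
An edge of a 2-complex is a \emph{free face} if the boundary paths of the 2-cells traverse it exactly once in total.
They obtain hyperbolicity when the presentation complex $X$ is \emph{bicollapsible}, which asks for two collapses in each nontrivial compact simply-connected complex immersed in $X$.
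They obtain a cubulation when $X$ is \emph{$3$-collapsing}, which asks for three collapses in each compact subcomplex of $\widetilde X$ having at least three 2-cells.

We show that one collapse is enough for both purposes.
Say that $X$ is \emph{diagrammatically reducible}, or \emph{DR}, if every compact subcomplex of $\widetilde X$ containing a 2-cell has a free face.
By Corson--Trace \cite{CorsonTrace}, this agrees with the usual definition, that there is no reduced spherical diagram in $X$ \cite{Gersten}.
It is called \emph{unicollapsibility} in \cite[\S5]{GW}, where one finds the implications
\[
\text{$3$-collapsing}\ \Longrightarrow\ \text{bicollapsible}\ \Longrightarrow\ \text{DR}.
\]

\begin{thm}\label{thm:intro hyperbolic}
Let $\langle a_1,\ldots,a_k\mid w_1,\ldots,w_m\rangle$ be a DR presentation, and let $n_1,\ldots,n_m\geq2$.
Then $G=\langle a_1,\ldots,a_k\mid w_1^{n_1},\ldots,w_m^{n_m}\rangle$ is word-hyperbolic.
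\end{thm}

Gaster and Wise noted that the new presentation has their generalized Dehn property, but Baker and Riley \cite{BakerRiley} showed that this property does not imply hyperbolicity.
Our additional ingredient is the rotational symmetry of the new 2-cells, which lets one part of a null-homotopic path be substituted for another.
The main result is the following.

\begin{thm}\label{thm:intro cubulated}
The group $G$ of Theorem~\ref{thm:intro hyperbolic} acts properly and cocompactly on a CAT(0) cube complex.
\end{thm}

By Agol's theorem \cite{Agol}, $G$ is therefore virtually compact special. In particular it is linear, residually finite and virtually torsion-free, and it virtually has a quasiconvex hierarchy \cite{HaglundWise, Wise}.
The one-relator case has also been extended in other directions, to one-relator products with exponent at least $4$ \cite{Stucky}, and to all hyperbolic one-relator groups in the recent preprint \cite{OpenAI}.

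A 2-complex with a good stacking is bislim \cite[Thm~1.1]{BCGW}. A bislim complex is DR, since in a compact subcomplex of $\widetilde X$ a maximal distinguished edge $r^+$ is a free face.
We thus obtain the conjecture of Louder and Wilton \cite[Conj.~5.3]{LouderWilton}, whose hyperbolicity assertion was proved in \cite{GW}.

\begin{cor}
A group with a good branched stacking is word-hyperbolic and has a virtual quasiconvex hierarchy.
\end{cor}

Our cubulation starts from the \emph{natural walls} of \cite{GW}, which are modelled on those of \cite{LauerWise}, and whose definition we extend to the DR setting.
Gaster and Wise left open whether these walls give a proper action in the bicollapsible case. They do.

\begin{thm}\label{thm:intro natural}
The group $G$ of Theorem~\ref{thm:intro hyperbolic} acts cocompactly, with finite edge stabilizers, on the cube complex dual to the natural walls. The action is proper in each of the following cases:
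\begin{enumerate}
\item The original presentation is bicollapsible, with cyclically reduced relators.
\item Every $n_i$ is even.
\item Every $n_i$ is at least $3$.
\end{enumerate}
\end{thm}

We do not know whether the natural walls suffice in the remaining case, and Theorem~\ref{thm:intro cubulated} is proved by adding a second family of walls.

DR complexes are aspherical, and it is asked in \cite[Prob.~7.5]{GW} whether asphericity already forces the new group to be atoroidal or hyperbolic. It does not.

\begin{thm}\label{thm:intro example}
The 2-complex of $\langle a,b\mid ab,\ a^2b^3\rangle$ is contractible, but the group $\langle a,b\mid (ab)^2,\ (a^2b^3)^2\rangle$ contains $\integers^2$.
\end{thm}

\section{Branched complexes and collapses}

\begin{conv}
Until \S\ref{sec:aspherical}, $X$ is a compact connected DR 2-complex, and $Z=\widetilde X$.
Each 2-cell $r$ of $X$ has a \emph{degree} $n_r\geq2$, which is inherited by its lifts to $Z$.
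Boundary paths $\partial r$ are nontrivial, but need not be immersed.
We fix integers $\ell\geq1$ and $\nu\geq 2$ with $|\partial r|\leq\ell$ and $n_r\leq\nu$ for all $r$.
Paths are combinatorial, and $\dist$ is the path metric of $Z^1$.
\end{conv}

As in \cite{GW}, the \emph{branched complex} $\dot X$ has the same 1-skeleton as $X$, with a 2-cell attached along $(\partial r)^{n_r}$ for each $r$.
Let $G=\pi_1\dot X$, and let $K$ be the kernel of $G\rightarrow\pi_1X$.
Each connected subcomplex $Y\subset Z$ likewise has a branched complex $\dot Y$. Note that $\dot Z$ is the cover of $\dot X$ with $\pi_1\dot Z=K$.

Compact subcomplexes of $Z$ collapse to graphs, so $H_2(Y)=0$ and the cycles $\partial r$ are linearly independent in $H_1(Y^1)$.
Hence some homomorphism $\pi_1\dot Y\rightarrow\mathbb Q/\integers$ sends each $\partial r$ to $1/n_r$, and so $\partial r$ has order exactly $n_r$.
The 2-cells of the universal cover of $\dot Y$ thus come in packets of $n_r$, whose boundary paths are cyclic shifts of one another.
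Let $\Y$ be the result of identifying each packet to a single 2-cell.

The complex $\Y$ is simply-connected, and the projection $p:\Y\rightarrow Y$ is a covering map away from the centers of the 2-cells.
The group $\pi_1\dot Y$ acts freely on $\Y^1$.
A 2-cell $R$ over $r$ has \emph{degree} $n_r$ and \emph{period} $|\partial r|$. Its stabilizer consists of the $n_r$ \emph{rotations} of $R$ through multiples of the period.

We write $\X$ for $\breve Z$. The group $G$ acts properly and cocompactly on $\X$.
A choice of basepoints gives a map $\Y\rightarrow\X$.
Any compact connected subcomplex of $\X$ lifts to $\Y$ for some compact connected $Y$, since this only requires finitely many closed paths to be null-homotopic in $\dot Y$.

\begin{const}[Sheets]\label{const:sheets}
Let $Y\subset Z$ be compact and connected, with at least one 2-cell.
Choose a 2-cell $r$ with a free face $e$, write $\partial r=es$, and let $n=n_r$.
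Deleting the open cells $r$ and $e$ leaves a connected subcomplex $Y'$, and setting $x=es$ we have
\[
\pi_1\dot Y=\pi_1\dot Y'*\langle x\mid x^n\rangle.
\]
The preimage of $Y'$ in $\Y$ is a disjoint union of copies of $\Y'$, which we call \emph{sheets}.
The 2-cells over $r$ are \emph{top cells} and the edges over $e$ are \emph{top edges}.
Each top edge lies on exactly one top cell $R$. The boundary of $R$ alternates between $n$ top edges and $n$ lifts of $s$, called the \emph{sides} of $R$.
The Bass--Serre tree of the splitting has a vertex for each sheet, a vertex for each top cell, and an edge for each side. Consequently:
\begin{itemize}
\item[$(*)$] Deleting the $n$ open top edges of $R$ from $\Y^1$ leaves $n$ components, each containing one side of $R$.
\end{itemize}
\end{const}

\begin{lem}\label{lem:kernel}
Finitely generated subgroups of $K$ are virtually free, and torsion subgroups of $K$ are finite.
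\end{lem}
\begin{proof}
Let $H\leq K$ be generated by $d$ based closed paths in $Z$. Exhaust $Z$ by compact connected subcomplexes $Y_1\subset Y_2\subset\cdots$ containing them, and let $H_i\leq\pi_1\dot Y_i$ be the subgroup they generate.
Then $H$ is the direct limit of the surjections $H_i\rightarrow H_{i+1}$.
By Construction~\ref{const:sheets}, $\pi_1\dot Y_i$ is a free product of cyclic groups, each infinite or of order at most $\nu$.
By the theorems of Kurosh and Grushko, $H_i$ is a free product of at most $d$ such groups.
So one isomorphism type occurs for infinitely many $i$. As it is Hopfian, the surjections are eventually isomorphisms, and $H$ is itself such a free product.
In particular $H$ is virtually free, and $|H|\leq\nu$ if $H$ is torsion. Both claims follow.
\end{proof}

A closed path in $Z$ is \emph{null} if it is null-homotopic in $\dot Z$, or equivalently if its lifts to $\X$ are closed.
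We write $\alpha\equiv\beta$ when $\alpha\beta^{-1}$ is null.

\begin{lem}\label{lem:null}
Let $\gamma$ be a null path with $|\gamma|>2$. Up to cyclic permutation and inversion, one of the following holds:
\begin{enumerate}
\item $\gamma=\sigma_1\sigma_2$, where $\sigma_1$ and $\sigma_2$ are null paths of positive length.
\item $\gamma=e\sigma_1e\sigma_2\cdots e\sigma_n$, where $es$ is the boundary path of a 2-cell $r$ of degree $n$, and $\sigma_i\equiv s$ for each $i$.
\end{enumerate}
\end{lem}
\begin{proof}
If (1) fails, then $\gamma$ lifts to an embedded cycle in $\X$.
Choose a compact connected $Y\supset\gamma$, with as few 2-cells as possible, such that $\gamma$ is null-homotopic in $\dot Y$.
Then $\gamma$ lifts to an embedded cycle in $\Y$, so $Y$ is not a graph.
Apply Construction~\ref{const:sheets}.
Since $\pi_1\dot Y'$ injects into $\pi_1\dot Y$, minimality forces the lift to traverse a top edge, of a top cell $R$ say.
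By $(*)$, an embedded cycle traversing one top edge of $R$ traverses all $n$ of them in cyclic order. Each intervening subpath has the same endpoints as a side of $R$, so (2) holds.
\end{proof}

\begin{exmp}
Let $X$ be the 2-complex of $\langle a,b,t\mid a,\ bt[a,b]t^{-1}\rangle$.
Then $Z^1$ is a line with loops $a_j,b_j$ at its $j$-th vertex. Besides the monogons, $Z$ has 2-cells $r_j$ with boundary $b_jt_j[a_{j+1},b_{j+1}]t_j^{-1}$.
If $j$ is least such that $r_j$ lies in a given compact subcomplex, then $b_j$ is a free face. So $X$ is DR.
However, $r_0\cup\cdots\cup r_j$ has only one free face, no matter how large $j$ is. The $r_j$ do not embed, so $X$ is not bicollapsible \cite[Cor.~3.7]{GW}.
\end{exmp}

\section{Filling null paths}

Let $\area(\gamma)$ be the least number of 2-cells in a disk diagram in $\dot Z$ for the null path $\gamma$.
Null-homotopic paths in $\dot X$ lift to null paths, and a linear isoperimetric inequality implies hyperbolicity \cite[III.H.2.9]{BH}. So the following proves Theorem~\ref{thm:intro hyperbolic}.

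\begin{thm}\label{thm:linear}
Let $M$ be the largest area of a null path of length at most $\nu(\ell+1)$, and let $M'=1+\nu M$. Then every null path $\gamma$ satisfies
\[
\area(\gamma)\ \leq\ M+M'\varphi(\gamma),\qquad\text{where }\varphi(\gamma)=\max\{0,|\gamma|-2\ell\}.
\]
\end{thm}
\begin{proof}
Note that $M$ is finite since $X$ is compact.
We use induction on $|\gamma|$. The claim holds when $|\gamma|\leq2\ell$, so suppose $|\gamma|>2\ell$ and apply Lemma~\ref{lem:null}.

In case (1) we have $\varphi(\sigma_1)+\varphi(\sigma_2)\leq\varphi(\gamma)-1$. Hence $\area(\gamma)\leq 2M+M'(\varphi(\gamma)-1)$, which suffices.

In case (2), call $\sigma_i$ \emph{long} if $|\sigma_i|>\ell$.
Suppose at least two of the $\sigma_i$ are long. Then each null path $\sigma_is^{-1}$ is shorter than $\gamma$, and
\[
\sum_i\varphi(\sigma_is^{-1})\ \leq\sum_{\sigma_i\text{ long}}(|\sigma_i|-\ell)\ \leq\ \varphi(\gamma)-1.
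\]
Therefore $\area(\gamma)\leq1+\sum_i\area(\sigma_is^{-1})\leq1+\nu M+M'(\varphi(\gamma)-1)=M'\varphi(\gamma)$.

Otherwise, we may assume that none of $\sigma_1,\ldots,\sigma_{n-1}$ is long.
Write $\gamma=\tau\sigma_n$.
Since $\sigma_1\equiv\sigma_n$, the paths $\tau\sigma_1$ and $\sigma_1^{-1}\sigma_n$ are null.
The first has length at most $\nu(\ell+1)$, and the second is shorter than $\gamma$ because $n\geq2$.
So again $\area(\gamma)\leq2M+M'(\varphi(\gamma)-1)$.
\end{proof}

\begin{rem}
In the bicollapsible case, Gaster and Wise obtain a Dehn presentation. That can fail here.
The complex of $\langle a,b\mid a,\ a^2b\rangle$ collapses to a point. The word $b^2$ is trivial in $\langle a,b\mid a^2,(a^2b)^2\rangle$, but does not contain more than half of a relator.
\end{rem}

The same substitution controls where a null path can be filled.
For $E\subset Z^1$, let $\nbhd_\kappa(E)$ be the largest subcomplex of $Z$ whose vertices all lie within distance $\kappa$ of $E$.

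\begin{prop}\label{prop:local}
There is an integer $\kappa$ such that each null path $\gamma$ is null-homologous in $\nbhd_\kappa(\gamma)$.
\end{prop}
\begin{proof}
Since $Z$ is simply-connected and $X$ is compact, there is $\kappa_0$ such that each closed path $\alpha$ with $|\alpha|\leq2\ell$ is null-homologous in $\nbhd_{\kappa_0}(\alpha)$.
Let $\kappa=\kappa_0+2\ell$ and let $E$ be the image of $\gamma$.
The \emph{weight} of a path is the number of its edges outside $E$, counted with multiplicity.
We show by induction on length that each null path $\alpha\subset\nbhd_{2\ell}(E)$ of weight at most $2\ell$ is null-homologous in $\nbhd_\kappa(E)$.

We may assume $|\alpha|>2\ell$. Then $\alpha$ has an edge in $E$, and so $\alpha\subset\nbhd_\ell(E)$.
In case (1) of Lemma~\ref{lem:null}, the inductive hypothesis applies to both subpaths.
In case (2) we have $r\subset\nbhd_{2\ell}(E)$.
Choose $j$ with $|\sigma_j|\leq\ell$ if this is possible, and otherwise choose $\sigma_j$ of least weight.
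Since $n\geq2$, in either event $\sigma_j$ has weight at most $\ell$ and $\sigma_js^{-1}$ is shorter than $\alpha$.
So the inductive hypothesis applies to $\sigma_js^{-1}$. It also applies to $\sigma_i\sigma_j^{-1}$ for $i\neq j$. We conclude using the following equality of 1-chains:
\[
\alpha=n\,\partial r+n(\sigma_j-s)+\sum_{i\neq j}(\sigma_i-\sigma_j).\qedhere
\]
\end{proof}

A connected subgraph $\Sigma\subset\X^1$, with its own path metric $\dist_\Sigma$, is \emph{proper over $Z$} if there is a nondecreasing function $t:\mathbb N\rightarrow\mathbb N$ such that $\dist_\Sigma(a,b)\leq t(\dist(pa,pb))$ for all vertices $a,b$.
Such subgraphs satisfy a version of Manning's bottleneck property \cite{Manning}.

\begin{cor}\label{cor:bottleneck}
Let $\Sigma$ be proper over $Z$. There is an integer $\rho$ with the following property.
Let $m$ be a vertex of a geodesic $\gamma$ of $\Sigma$, and let $\gamma'$ be any path in $\X$ with the same endpoints as $\gamma$. Then $p\gamma'$ comes within distance $\rho$ of $pm$.
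\end{cor}
\begin{proof}
Let $t_0=t(2\kappa+1)$ and $\rho=t_0+2\kappa+\ell$, and suppose $\dist(pm,p\gamma')>\rho$.
Write $\gamma=\gamma_-\gamma_+$, where $\gamma_-$ runs from $u$ to $m$ and $\gamma_+$ runs from $m$ to $v$.
Let $U=\nbhd_\kappa(p\gamma\cup p\gamma')$, let $A$ be the set of vertices within distance $\kappa$ of $p\gamma_-$, and let $\delta_A$ be the coboundary in $U$ of the indicator function of $A$.

Consider an edge in the support of $\delta_A$, and let $b$ be its endpoint outside $A$.
If $b$ is within $\kappa$ of $p\gamma_+$, say of $pb'$, then $pb'$ is within $2\kappa+1$ of $p\gamma_-$. As $\gamma$ is a geodesic, $\dist_\Sigma(b',m)\leq t_0$, and so $\dist(b,pm)\leq t_0+\kappa$. Call such edges \emph{near}.
For any other edge of the support, $b$ is within $\kappa$ of $p\gamma'$, and so $\dist(b,pm)>t_0+\kappa+\ell$.
No 2-cell contains edges of both kinds. Hence the restriction $\omega$ of $\delta_A$ to the near edges is a cocycle on $U$.

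The path $p\gamma'$ has no near edges, so $\omega(p\gamma')=0$.
Every edge of $p\gamma$ in the support of $\delta_A$ is near.
Moreover $pu\in A$, while $pv\notin A$ since otherwise $\dist(pv,pm)\leq t_0$.
So $\omega(p\gamma)=-1$, contradicting Proposition~\ref{prop:local}.
\end{proof}

\section{Walls and cocompactness}

We divide each edge into two \emph{half-edges}, and refer to vertices and midpoints of edges as \emph{points}. When discussing walls, paths may be concatenations of half-edges.

\begin{defn}
A \emph{cut} in $\X$ is a set of half-edges that the boundary path of each 2-cell traverses an even number of times.
A \emph{wall} is a nonempty cut $W$, any two members of which are joined by a sequence in $W$ whose consecutive terms lie on a common 2-cell.
Its \emph{carrier} $N(W)$ is the union of the closed edges and closed 2-cells containing a member of $W$.
\end{defn}

Every cut is a disjoint union of walls, and carriers are connected.
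Since $\X$ is simply-connected, every closed path traverses a wall $W$ an even number of times. So $W$ partitions the points into two \emph{halfspaces}, and $W$ \emph{separates} two points when a path between them traverses $W$ an odd number of times.

Two walls \emph{cross} if each halfspace of one meets each halfspace of the other.
Walls $W,W'$ with disjoint carriers do not cross. Indeed, each carrier then lies in one halfspace of the other wall. By following a path until it first meets $N(W)\cup N(W')$, we see that every point lies in one of these two halfspaces.

A family $\mathcal W$ of walls is \emph{admissible} if it is $G$-invariant, each half-edge lies in finitely many of its members, and $p(W)$ is finite for each $W\in\mathcal W$.
Let $\#(u,v)$ be the number of members separating $u$ from $v$.
Sageev's construction \cite{Sageev95, ChatterjiNiblo} provides a \emph{dual} CAT(0) cube complex with a $G$-action.
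Its hyperplanes correspond to the walls, and cross precisely when the walls do.
The points map equivariantly to its vertices, so that $\#$ becomes the combinatorial distance.
In particular, $\#(v,gv)$ is bounded as $g$ ranges over a vertex stabilizer.

The next proof follows Sageev's cocompactness argument \cite{Sageev97}, carried out inside a virtually free subgroup.

\begin{prop}\label{prop:cocompact}
$G$ acts cocompactly on the cube complex dual to any admissible family $\mathcal W$.
\end{prop}
\begin{proof}
There are finitely many $G$-orbits of half-edges, and hence of walls. So the complexes $p(N(W))$ have uniformly bounded diameter.
Fix $W_0\in\mathcal W$.
Choose a compact connected subcomplex $B\subset Z$ containing each $p(N(W))$ that meets $p(N(W_0))$, and let $\hat B$ be the component of $p^{-1}(B)$ containing $N(W_0)$.
The carrier of any wall crossing $W_0$ lies in $\hat B$.

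The stabilizer $L$ of $\hat B$ in $K$ acts properly and cocompactly on $\hat B$.
By Lemma~\ref{lem:kernel}, $L$ also acts properly and cocompactly on a tree $\Theta$.
Choose an $L$-equivariant map $\phi:\hat B^0\rightarrow\Theta^0$, and note that it is a quasi-isometry.
For $N(W)\subset\hat B$, let $\Theta_W$ be the convex hull of $\phi(N(W)^0)$.
As $N(W)$ is connected, $\Theta_W$ lies in a uniform neighborhood of $\phi(N(W)^0)$.
Each vertex of $\X$ lies in finitely many carriers, and so each vertex of $\Theta$ lies in $\Theta_W$ for finitely many $W$.

A finite set of pairwise crossing walls that includes $W_0$ gives pairwise intersecting subtrees $\Theta_W$, and these have a common vertex.
Such sets therefore lie in finitely many $L$-orbits.
It follows that there are finitely many $G$-orbits of finite sets of pairwise crossing walls.
So the dual is finite dimensional. It has finitely many orbits of maximal cubes, because a maximal cube is determined by its hyperplanes.
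\end{proof}

\begin{defn}[Natural walls]\label{def:natural}
Let $Y\subset Z$ be a connected subcomplex.
Declare an edge $\epsilon$ of a 2-cell $R$ of $\Y$ to be equivalent to its images under the rotations of $R$.
A \emph{divisive set} is a class $T$ of the equivalence relation that this generates.
Let $\Y^1-T$ be the graph obtained by deleting the open edges of $T$. We say that $T$ \emph{separates} two vertices if they lie in different components of $\Y^1-T$.
The \emph{frontier} of a component $H$ of $\Y^1-T$ consists of those halves of edges of $T$ whose vertex lies in $H$.

Each frontier in $\X$ is a cut, since a closed path leaves $H$ as often as it enters.
The \emph{natural walls} are the walls into which the frontiers decompose.
\end{defn}

Each half-edge lies in exactly one frontier, and each divisive set lies over a single edge of $Z$. So the natural walls form an admissible family. We denote its dual cube complex by $C$.

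\begin{rem}
Suppose $X$ is bicollapsible with immersed boundary paths. Then a divisive set consists of the edges crossed by one of the divisive trees of Gaster and Wise, and these trees embed \cite[Lem.~6.10]{GW}.
Since $\X$ is simply-connected, each complementary region of such a tree is bounded by a single boundary component of its regular neighborhood. Thus Definition~\ref{def:natural} recovers their natural walls.
\end{rem}

\section{Cutting the kernel}

\begin{lem}\label{lem:restrict}
In Construction~\ref{const:sheets}, let $T$ be a divisive set of $\Y$ containing an edge of a sheet $S$.
\begin{enumerate}
\item $T\cap S$ is a divisive set of $S$.
\item If $T\cap S$ separates two vertices in $S$, then $T$ separates them in $\Y$.
\end{enumerate}
Hence each frontier of $S$ is the intersection of $S$ with a frontier of $\Y$.
\end{lem}
\begin{proof}
The normal closure of $x$ permutes the sheets simply transitively, so it identifies every sheet with $S$.
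It contains the rotations of the top cells.
Two edges of $T$ related by a rotation of a top cell are thus identified with the same edge of $S$, and two that are related by a rotation of any other 2-cell are identified with equivalent edges of $S$. This proves (1).

For (2), suppose two vertices of $S$ are joined by a path missing $T$. Choose such a path $\alpha$ that is embedded and has as few top edges as possible, and suppose that $\alpha$ leaves $S$.
Among the sheets it visits, let $S_1$ be farthest from $S$ in the Bass--Serre tree. Let $S_1,R,S_0$ be the first three vertices of the geodesic from $S_1$ to $S$.
By $(*)$, a subpath $\beta$ of $\alpha$ traverses all the top edges of $R$ and joins the ends of the side of $R$ in $S_0$.
By the choice of $S_1$, a subpath $\beta_1\subset S_1$ of $\beta$ joins the ends of the side in $S_1$.

If $T$ has no edge on $R$, replace $\beta$ by the side in $S_0$.
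Otherwise $T$ is invariant under the rotations of $R$, and we replace $\beta$ by the image of $\beta_1$ under the rotation taking $S_1$ to $S_0$, suitably oriented.
Either way we obtain a path missing $T$ with fewer top edges, which is a contradiction.
\end{proof}

An \emph{axis} of an infinite order element $g\in\pi_1\dot Y$ is a bi-infinite path $\cdots(g^{-1}\gamma)\gamma(g\gamma)\cdots$ in $\Y$, where $\gamma$ joins some vertex $v$ to $gv$.
A set of half-edges \emph{cuts} the axis if the axis traverses it a finite, odd number of times.

\begin{lem}\label{lem:cut compact}
Let $Y\subset Z$ be compact and connected. Each axis of each infinite order element $g\in\pi_1\dot Y$ is cut by a frontier.
\end{lem}
\begin{proof}
We first note that a frontier $F$ cutting one axis of $g$ cuts them all.
Indeed, no nontrivial power of $g$ preserves $F$. As distinct frontiers are disjoint, $F$ has at most one half-edge in each $\langle g\rangle$-orbit.
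So every axis traverses $F$ finitely many times. If $\beta$ is a path between two axes, then $g^i\beta$ misses $F$ for large $|i|$, so the parities agree.

We now use induction on the number of 2-cells.
If $Y$ is a graph, then $\Y$ is a tree, frontiers are single half-edges, and $g$ has an embedded axis.
Otherwise apply Construction~\ref{const:sheets}.
If $g$ stabilizes a sheet, then it has an axis in that sheet, and we apply the inductive hypothesis and Lemma~\ref{lem:restrict}.
If not, then $g$ translates a line of the Bass--Serre tree. Let $R$ be a top cell on this line.
Its top edges form a finite divisive set $T$, and the two ends of an axis of $g$ lie in different components of $\Y^1-T$. The frontier of either component cuts the axis.
\end{proof}

\begin{prop}\label{prop:cut}
If $g\in K$ has infinite order, then $g$ fixes no vertex of $C$.
\end{prop}
\begin{proof}
Let $\alpha$ be an axis of $g$ in $\X$, and number its successive half-edges by $\integers$.
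Write $i\sim j$ when the $i$-th and $j$-th lie in the same frontier.
This equivalence relation is invariant under the shift induced by $g$.
It is generated by the shifts of finitely many pairs, since the shift has finitely many orbits and subgroups of $\langle g\rangle$ are cyclic.

Each of these pairs has a finite witness. It consists of a chain of 2-cells showing that the two edges lie in one divisive set $T$, together with a path missing $T$ between the vertices of the two half-edges.
Take the union of the witnesses with a long segment of $\alpha$, and lift it to $\Y$ for some compact connected $Y$.
The lifted segment extends to an axis $\alpha'$ of an element of $\pi_1\dot Y$ that maps to $g$.
Divisive sets of $\Y$ map into divisive sets of $\X$, so the lifted witnesses are again witnesses.
Hence $i\sim j$ implies that the $i$-th and $j$-th half-edges of $\alpha'$ lie in the same frontier of $\Y$.

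By Lemma~\ref{lem:cut compact}, some finite set of odd cardinality is therefore a union of $\sim$-classes. One of these classes has odd cardinality.
So $\alpha$ is cut by a frontier, and hence by a natural wall $W$.
The walls $g^iW$ are distinct. For a vertex $v$ of $\alpha$, all but a bounded number of $W,gW,\ldots,g^kW$ separate $v$ from $g^kv$. Thus $\#(v,g^kv)$ is unbounded.
\end{proof}

\begin{cor}\label{cor:stabilizers}
The edge stabilizers of $C$ are finite. Each vertex stabilizer $P$ is finitely generated, and $P\cap K$ is finite.
\end{cor}
\begin{proof}
The group $P\cap K$ is finite by Proposition~\ref{prop:cut} and Lemma~\ref{lem:kernel}.
An edge stabilizer preserves a natural wall, and hence the edge of $Z$ beneath it, so it lies in $K$. It has a subgroup of index at most two fixing a vertex, so it is finite.

Cut $C$ along small spheres about its vertices.
As $C$ is simply-connected, the graph dual to the components of these spheres is a tree. By Proposition~\ref{prop:cocompact}, this splits $G$ as a finite graph of groups, and $P$ is conjugate to a vertex group.
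Each edge group acts cocompactly, with finite stabilizers, on a component of a vertex link, and so it is finitely generated.
When a finitely generated group splits as a finite graph of groups with finitely generated edge groups, the vertex groups are finitely generated (see \cite{HaglundWiseNote}).
\end{proof}

\section{Cubulation}

It remains to cut the vertex stabilizers of $C$. They act properly on $Z$, which brings Corollary~\ref{cor:bottleneck} into play.

\begin{const}[Spherical walls]
Fix an integer $\rho\geq0$ and let $\rho'=\rho+\ell+1$.
For $z\in Z^0$, let $B_z$ be the set of points of $\X$ whose images are within distance $\rho'$ of $z$.
The half-edges with exactly one end in $B_z$ form a cut. The walls into which it decomposes are the \emph{spherical walls about $z$}.
The end of such a half-edge that lies in $B_z$ is its vertex, whose image is at distance exactly $\rho'$ from $z$. So the carriers of these walls project to distance greater than $\rho$ from $z$.
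As $z$ varies, the spherical walls form an admissible family.
\end{const}

\begin{lem}\label{lem:spherical}
Let $u,v$ be vertices outside $B_z$. Suppose that the projection of every path from $u$ to $v$ comes within distance $\rho$ of $z$. Then some spherical wall about $z$ separates $u$ from $v$.
\end{lem}
\begin{proof}
Suppose not. Regard a path $\gamma$ from $u$ to $v$ as a mod~$2$ chain of half-edges, and let $\gamma_0$ be the part consisting of half-edges with both ends in $B_z$.
Then $\partial\gamma_0$ is the sum of the vertices of the half-edges of $\gamma$ that have exactly one end in $B_z$.
Each spherical wall $W$ about $z$ contains an even number of these half-edges, so their vertices bound a chain $\beta_W$ in the connected complex $N(W)$.
The chain $\gamma+\gamma_0+\sum_W\beta_W$ has boundary $u+v$, so its support contains a path from $u$ to $v$. But this support projects to distance greater than $\rho$ from $z$.
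\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro cubulated}]
Let $P_1,\ldots,P_q$ be the stabilizers of representatives of the orbits of vertices of $C$.
By Corollary~\ref{cor:stabilizers}, $P_j$ is finitely generated, so it acts cocompactly on some connected subgraph $\Sigma_j\subset\X^1$.
Since $P_j\cap K$ is finite, $P_j$ acts properly on $Z$, and so $\Sigma_j$ is proper over $Z$.
Choose one function $t$ that serves for every $\Sigma_j$, and one integer $\rho$ as in Corollary~\ref{cor:bottleneck}.

Let $C^+$ be the cube complex dual to the natural walls together with the spherical walls for this $\rho$.
The action on $C^+$ is cocompact by Proposition~\ref{prop:cocompact}, so it suffices to show that each vertex stabilizer $P^+$ is finite.
Forgetting the spherical walls gives an equivariant map from the vertices of $C^+$ to those of $C$. After conjugating, we may thus assume that $P^+\leq P_j$.

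Let $\gamma$ be a geodesic of $\Sigma_j$ from $u$ to $v$.
Let $m_1,\ldots,m_k$ be vertices of $\gamma$ whose distances in $\Sigma_j$ from each other, and from $u$ and $v$, exceed $t(2\rho')$.
Then the sets $B_{pm_i}$ are pairwise disjoint and contain neither $u$ nor $v$.
By Corollary~\ref{cor:bottleneck} and Lemma~\ref{lem:spherical}, for each $i$ some spherical wall about $pm_i$ separates $u$ from $v$, and these $k$ walls are distinct.
So the number of walls separating $u$ from $v$ tends to infinity with $\dist_{\Sigma_j}(u,v)$.
It follows that $P^+$ has a bounded orbit in $\Sigma_j$. As $P^+$ acts freely on this locally finite graph, it is finite.
\end{proof}

\section{Properness for the natural walls}

In this section $\#$ counts natural walls.
For vertices $u,v$ of $\X$, let $E(u,v)$ be the set of edges of $Z$ lying beneath divisive sets that separate $u$ from $v$.
If $T$ separates $u$ from $v$, then so does one of the walls in the frontier of the component of $\X^1-T$ containing $u$. Hence $|E(u,v)|\leq\#(u,v)$.
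Our aim is to bound $\dist(pu,pv)$ in terms of $|E(u,v)|$.

\begin{lem}\label{lem:three}
If all degrees are at least $3$, then $\dist(pu,pv)\leq|E(u,v)|$.
\end{lem}
\begin{proof}
Let $Y\subset Z$ be compact and connected. We claim that any two vertices $u,v$ of $\Y$ are joined by a path, each edge of which belongs to a divisive set separating $u$ from $v$.
This is clear when $Y$ is a graph. Otherwise apply Construction~\ref{const:sheets}, and use induction on the number of 2-cells.

Consider each top cell $R$ on the geodesic between the sheets of $u$ and $v$ in the Bass--Serre tree. There are two ways around $R$ from the side facing $u$ to the side facing $v$. Choose one with the least number of top edges.
Form a path from $u$ to $v$ by connecting the chosen top edges, within sheets, using paths given by the inductive hypothesis.
The top edges of $R$ form a divisive set separating $u$ from $v$.
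So let $T$ be a divisive set that meets one of the connecting paths, say from $a$ to $b$.
By Lemma~\ref{lem:restrict}, $T$ separates $a$ from $b$.

Suppose that $u$ and $v$ lie in one component $H$ of $\Y^1-T$.
By $(*)$, an embedded path in $H$ from $u$ to $v$ passes each $R$ using either the chosen top edges or the remaining ones.
In the second case it uses at least two top edges, as the degree is at least $3$. So it joins the ends of some side of $R$ while missing $T$.
Either $T$ has no edge on $R$ or $T$ is invariant under its rotations, and hence the ends of every side of $R$ can be joined missing $T$.
As $T$ contains no top edges, we see that in both cases the chosen top edges lie in $H$. Thus $a,b\in H$, and this contradiction proves the claim.

Now let $u,v$ be vertices of $\X$, joined by a path $\gamma$.
For each divisive set that meets $\gamma$ without separating $u$ from $v$, choose a path from $u$ to $v$ missing it.
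Lift the union of $\gamma$ and these finitely many paths to some $\Y$.
A divisive set of $\Y$ that separates the lifts of $u$ and $v$ meets all the lifted paths, so it maps into a divisive set separating $u$ from $v$.
The path given by the claim therefore projects to a path in $E(u,v)$ from $pu$ to $pv$.
\end{proof}

The other two cases use a parity argument, in which the 2-cells of odd degree need attention.
Recall from \cite[Def.~3.1]{GW} that $X$ is \emph{bicollapsible} if, for each immersion $A\rightarrow X$ with $A$ compact and simply-connected, either two distinct cells of $A$ collapse along free faces, or $A$ is the closure of a 0-cell, of a 1-cell, or of a 2-cell with a free face.

Let $D\rightarrow\X$ be a reduced disk diagram.
A \emph{leg} joins the center of a 2-cell $R$ of $D$ to the midpoint of an edge, and there is one leg for each position in the boundary path of $R$.
Two distinct legs of $R$ are \emph{aligned} if their positions differ by a multiple of the period.
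They are \emph{wide} if each of the two arcs of $\partial R$ between them, counted with both end edges, has at least as many edges as the period. Aligned legs are wide.
A path of legs has a \emph{corner} at $R$ if it enters and leaves the center of $R$ along legs that are not wide.

The next lemma uses Howie's towers \cite{Howie} in the same way as \cite[\S6]{GW}.

\begin{lem}\label{lem:corners}
Suppose $X$ is bicollapsible with immersed boundary paths. Then each embedded cycle $\tau$ of legs in $D$ has at least two corners.
\end{lem}
\begin{proof}
Take a polygon for each 2-cell of $D$ whose center lies on or inside $\tau$, and glue these along the edges whose midpoints lie on or inside $\tau$.
The resulting complex $D_\tau$ deformation retracts to the disk bounded by $\tau$.
It has at least two 2-cells. Otherwise the part of $D^1$ inside $\tau$ would be a nonempty forest, and a boundary path would backtrack at a leaf.

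The map $D_\tau\rightarrow Z$ has a maximal tower lift \cite[Lem.~3.6]{GW}. That is, it factors as a surjection $D_\tau\rightarrow A$ followed by an immersion $A\rightarrow Z$, where $A$ is compact and simply-connected.
Since $D$ is reduced, $D_\tau\rightarrow Z$ is locally injective at midpoints of edges, so no glued edge maps to a free face of $A$.
A 2-cell of $D_\tau$ that is not a corner of $\tau$ has a full period of consecutive glued edges, so its image in $A$ has no free face.

The complex $A$ is a union of closed 2-cells with immersed boundary paths, so none of its 1-cells collapses.
By bicollapsibility, either two 2-cells of $A$ have free faces, or $A$ has just one 2-cell and it has a free face.
In both cases at least two 2-cells of $D_\tau$ map to 2-cells with free faces, and these are corners.
\end{proof}

Note that $H_2(\X)=0$. Indeed, a compact subcomplex of $\X$ containing a 2-cell has a free face, lying over a free face of its image in $Z$. So each 1-cycle in $\X$ bounds a unique 2-chain.

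\begin{lem}\label{lem:no winding}
Suppose $X$ is bicollapsible with immersed boundary paths.
Let $R$ be a 2-cell of $\X$ of degree at least $3$, and let $T\neq T'$ be divisive sets containing consecutive edges of $\partial R$.
Let $\gamma$ and $\gamma'$ be paths with the same endpoints, missing $T$ and $T'$ respectively.
Then $R$ has coefficient zero in the 2-chain bounded by $\gamma-\gamma'$.
\end{lem}
\begin{proof}
Otherwise a reduced disk diagram $D\subset S^2$ for $\gamma(\gamma')^{-1}$ has a 2-cell mapping to $R$, which we also call $R$.
Any leg of $R$ can be prolonged, by leaving each 2-cell along a leg aligned with the one by which we entered.
The resulting path never meets itself, since its first return would give an embedded cycle with at most one corner, contrary to Lemma~\ref{lem:corners}. So it ends on $\partial D$. The edges it crosses map into a single divisive set.
Likewise, the prolongations of a wide pair of legs of $R$ meet only at the center of $R$, since a first meeting elsewhere would give an embedded cycle with at most one corner.

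Let $d$ be the period of $R$. For $i=0,1,2$, let $a_i$ and $b_i$ be prolongations of the legs at positions $id$ and $id+1$, where positions are numbered so that $a_i$ follows $T$ and $b_i$ follows $T'$.
Then $a_i$ ends on $\gamma'$ and $b_i$ ends on $\gamma$.
Any two of these six legs with different indices are wide.
Push each $a_i\cup b_i$ slightly off the center of $R$, across the narrow sector between its two initial legs.
We obtain three disjoint connected graphs, each meeting both $\gamma$ and $\gamma'$, and each joined to the center of $R$ by a short arc.
In the disk $S^2-D$, join one new vertex to the ends of the $a_i$ and another to the ends of the $b_i$. This can be done without crossings.
We have produced a planar graph with a $K_{3,3}$ minor, which is impossible.
\end{proof}

\begin{lem}\label{lem:parity}
Suppose that all degrees are even, or that $X$ is bicollapsible with immersed boundary paths.
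Then there is $\lambda$ such that $\dist(pu,pv)\leq\lambda|E(u,v)|$ for all vertices $u,v$ of $\X$.
\end{lem}
\begin{proof}
Let $E=E(u,v)$, and let $E^+$ consist of $E$ and the edges sharing a 2-cell with an edge of $E$. Then $|E^+|\leq\lambda|E|$, where $\lambda$ depends only on $X$.

Fix a path $\gamma$ from $u$ to $v$.
For each divisive set $T$ not lying over $E$, choose a path $\gamma_T$ from $u$ to $v$ that misses $T$, taking $\gamma_T=\gamma$ whenever possible.
Let $c_T$ be the 2-chain with $\partial c_T=\gamma_T-\gamma$. Only finitely many $c_T$ are nonzero.

Let $R$ be a 2-cell of odd degree having no edge over $E$.
By Lemma~\ref{lem:no winding}, the coefficient $c_T(R)$ is the same for all $T$ with an edge on $R$. Call it $c(R)$.
Setting $c(R)=0$ for all other 2-cells defines a finite 2-chain $c$.

Let $T$ be a divisive set not lying over $E^+$. For a 1-chain $\alpha$, let $\langle\alpha,T\rangle$ be the sum mod~$2$ of its coefficients on $T$.
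If $R$ has an edge in $T$, then $R$ has no edge over $E$. Moreover, the number of times that $\partial R$ traverses $T$ is a multiple of the degree of $R$.
So $c(R)=c_T(R)$ whenever $\langle\partial R,T\rangle\neq0$, and
\[
\langle\gamma+\partial c,T\rangle=\langle\gamma+\partial c_T,T\rangle=\langle\gamma_T,T\rangle=0.
\]
Summing over the divisive sets above each edge of $Z$, we find that the mod~$2$ chain $p(\gamma+\partial c)$ is supported in $E^+$.
Its boundary is $pu+pv$, and so $\dist(pu,pv)\leq|E^+|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro natural}]
The first assertion holds by Proposition~\ref{prop:cocompact} and Corollary~\ref{cor:stabilizers}.
Let $P$ be a vertex stabilizer of $C$, and let $v$ be a vertex of $\X$. Then $|E(v,gv)|\leq\#(v,gv)$ is bounded for $g\in P$.
In each of the three cases, Lemma~\ref{lem:three} or Lemma~\ref{lem:parity} shows that $P$ has a bounded orbit in $Z$, so its image in $\pi_1X$ is finite.
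As $P\cap K$ is finite, so is $P$. A cocompact action with finite vertex stabilizers is proper.
\end{proof}

\begin{prob}
Is the action on $C$ proper when $X$ is DR but not bicollapsible, and the degrees include both $2$ and an odd number?
\end{prob}

\section{An aspherical example}\label{sec:aspherical}

\begin{proof}[Proof of Theorem~\ref{thm:intro example}]
The group $\langle a,b\mid ab,\ a^2b^3\rangle$ is trivial and its 2-complex has Euler characteristic $1$, so the complex is contractible.

Let $c=ab$. The group obtained by squaring the relators is
\[
G=\langle b,c\mid c^2,\ w^2\rangle,\qquad\text{where }w=cb^{-1}cb^2.
\]
The words of even length in $\langle b,c\mid c^2\rangle$ form a free group $F$ with basis $u=cb$ and $v=bc$, and conjugation by $c$ interchanges $u$ and $v$.
We have $w=v^{-1}uvc$, so $w^2=v^{-1}uvu^{-1}vu$.
Since $w\notin F$ commutes with $w^2$, the normal closure of $w^2$ in $\langle b,c\mid c^2\rangle$ equals its normal closure in $F$.
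Thus $G$ has the index two subgroup
\[
\langle u,v\mid v^{-1}uvu^{-1}vu\rangle.
\]
Introduce $z=uvu^{-1}$. The relator becomes $u=v^{-1}z^{-1}v$, and eliminating $u$ leaves $\langle v,z\mid zvz=vzv\rangle$.
This is the trefoil knot group, in which $v$ and the central element $(vz)^3$ generate a copy of $\integers^2$.
\end{proof}

\begin{rem}
Klyachko and Lurye \cite{KlyachkoLurye} consider groups $\langle H,b\mid w^n\rangle$ in which $b$ has exponent sum one in $w$ and $n\geq2$. They prove hyperbolicity relative to $H$ provided that $n\geq3$ or $H$ has no involutions. The group above lies in the excluded case, with $H=\integers/2$ and $n=2$.
\end{rem}

\begin{prob}
Let $X$ be a compact aspherical 2-complex, and suppose that all degrees are at least $3$. Is $\pi_1\dot X$ word-hyperbolic?
\end{prob}

\begin{thebibliography}{BCGW20}

\bibitem[Ago13]{Agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

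\bibitem[BCGW20]{BCGW}
J.~Bamberger, D.~Carrier, J.~Gaster and D.~T. Wise, \emph{Good stackings, bislim structures, and invariant staggerings}, arXiv:2004.03049.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BR19]{BakerRiley}
O.~Baker and T.~Riley, \emph{The generalized Dehn property does not imply a linear isoperimetric inequality}, arXiv:1901.03767.

\bibitem[CN05]{ChatterjiNiblo}
I.~Chatterji and G.~Niblo, \emph{From wall spaces to CAT(0) cube complexes}, Internat. J. Algebra Comput. 15 (2005), 875--885.

\bibitem[CT00]{CorsonTrace}
J.~M. Corson and B.~Trace, \emph{Diagrammatically reducible complexes and Haken manifolds}, J. Austral. Math. Soc. Ser. A 69 (2000), 116--126.

\bibitem[Ger87]{Gersten}
S.~M. Gersten, \emph{Reducible diagrams and equations over groups}, in Essays in group theory, Springer, 1987, 15--73.

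\bibitem[GW25]{GW}
J.~Gaster and D.~T. Wise, \emph{Bicollapsibility and groups with torsion}, Israel J. Math. 265 (2025), 501--532. Statement numbers refer to arXiv:1810.12377.

\bibitem[How87]{Howie}
J.~Howie, \emph{How to generalize one-relator group theory}, in Combinatorial group theory and topology, Ann. of Math. Stud. 111, 1987, 53--78.

\bibitem[HW08]{HaglundWise}
F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[HW21]{HaglundWiseNote}
F.~Haglund and D.~T. Wise, \emph{A note on finiteness properties of graphs of groups}, Proc. Amer. Math. Soc. Ser. B 8 (2021), 121--128.

\bibitem[KL10]{KlyachkoLurye}
A.~A. Klyachko and D.~E. Lurye, \emph{Relative hyperbolicity and similar properties of one-generator one-relator relative presentations with powered unimodular relator}, arXiv:1010.4220.

\bibitem[LW13]{LauerWise}
J.~Lauer and D.~T. Wise, \emph{Cubulating one-relator groups with torsion}, Math. Proc. Cambridge Philos. Soc. 155 (2013), 411--429.

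\bibitem[LW18]{LouderWilton}
L.~Louder and H.~Wilton, \emph{One-relator groups with torsion are coherent}, arXiv:1805.11976.

\bibitem[Man05]{Manning}
J.~F. Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. 9 (2005), 1147--1185.

\bibitem[New68]{Newman}
B.~B. Newman, \emph{Some results on one-relator groups}, Bull. Amer. Math. Soc. 74 (1968), 568--571.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{Virtual compact specialness of hyperbolic one-relator groups}, preprint, 2026, \url{github.com/openai/math}.

\bibitem[Sag95]{Sageev95}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995), 585--617.

\bibitem[Sag97]{Sageev97}
M.~Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra 189 (1997), 377--389.

\bibitem[Stu21]{Stucky}
B.~Stucky, \emph{Cubulating one-relator products with torsion}, Groups Geom. Dyn. 15 (2021), 691--754.

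\bibitem[Wis21]{Wise}
D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
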